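\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{remark}[thm]{Remark}
\newtheorem{fact}[thm]{Fact}

\renewcommand{\subset}{\subseteq}
\newcommand\N{\mathbb{N}}
\newcommand\Z{\mathbb{Z}}
\newcommand{\set}[2]{\left\{ #1 :\, #2 \right\}}

\title{Generic dichotomies for homomorphisms below $E_1\times E_0^\N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that inclusion modulo finite sets embeds into the Borel reducibility order between $E_0^\N$ and $E_1\times E_0^\N$. This settles negatively a problem of Kanovei, who proposed that only four degrees below $E_1\times E_0^\N$ lie strictly above $E_0$. The proof rests on a generic dichotomy for Borel homomorphisms between restricted products of hyperfinite equivalence relations.
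\end{abstract}
\maketitle

\section{Introduction}
Suppose that $E$ and $F$ are equivalence relations on standard Borel spaces. A Borel map $f$ which sends $E$-related points to $F$-related points is a \textbf{Borel homomorphism}, written $f\colon E\to_B F$. If it also sends unrelated points to unrelated points, it is a \textbf{Borel reduction}. We write $E\leq_B F$ when a Borel reduction exists, and use $<_B$ and $\sim_B$ for the associated strict order and equivalence. The product and the disjoint union of $E$ and $F$ are denoted by $E\times F$ and $E\oplus F$.

Eventual equality is called $E_0$ on $2^\N$, and $E_1$ on $(2^\N)^\N$. The relation $E_0^\N$, also called $E_3$, holds between $x,y\in(2^\N)^\N$ when $x(n)\mathrel{E_0}y(n)$ for every $n$. Two basic dichotomy theorems say that nothing new lies below these relations. By Kechris and Louveau~\cite{KL97}, a Borel $E<_B E_1$ is reducible to $E_0$. By Hjorth and Kechris~\cite{HK01}, so is a Borel $E<_B E_0^\N$.

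Kanovei~\cite{Kan10} took up the next case, the product $E_1\times E_0^\N$. He proposed, while calling it a long shot, that up to $\sim_B$ the only Borel equivalence relations reducible to this product and not to $E_0$ are
\begin{equation*}
E_1,\qquad E_0^\N,\qquad E_1\oplus E_0^\N,\qquad E_1\times E_0^\N.
\end{equation*}
In that direction he proved that a Borel $E\leq_B E_1\times E_0^\N$ either satisfies $E_1\leq_B E$ or is reducible to $=^+$, the equality of countable sets of reals. We know of no later progress on the problem. We show that the cone below $E_1\times E_0^\N$ in fact contains continuum many pairwise incomparable degrees.

\begin{thm}\label{thm: main}
There are Borel equivalence relations $R_S$, for $S\subset\N$, each induced by a continuous action of a non-archimedean Polish group, so that
\begin{itemize}
\item $E_0^\N\leq_B R_S<_B E_1\times E_0^\N$, and
\item $R_S\leq_B R_T$ if and only if $S\setminus T$ is finite.
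\end{itemize}
\end{thm}

The relations are defined as follows. In Section~\ref{sec: factors} we fix for each $n$ a countable graph $\Omega_n$, a \textbf{root} $o_n\in\Omega_n$, and a countable group $\Gamma_n$ acting transitively on $\Omega_n$. The group then acts on the space of labelings $Y_n=(2^\N)^{\Omega_n}$. We fix an invariant dense $G_\delta$ set $X_n\subset Y_n$ of injective labelings, on which the orbit equivalence relation $F_n$ is reducible to $E_0$. Put $X=\prod_nX_n$ and $Y=\prod_nY_n$. For $S\subset\N$ and $x\in Y$, let $z_S(x)\in(2^\N)^\N$ list the root labels along $S$:
\begin{equation*}
z_S(x)(n)=\begin{cases}x(n)(o_n)&\text{if }n\in S,\\ (0,0,\dots)&\text{otherwise.}\end{cases}
\end{equation*}
For $x,y\in X$, define
\begin{equation*}
x\mathrel{R_S}y\iff z_S(x)\mathrel{E_1}z_S(y)\ \text{ and }\ \forall n\ \big(x(n)\mathrel{F_n}y(n)\big).
\end{equation*}

To separate these relations we follow the approach of Shani~\cite{Sha24a}, and study all Borel homomorphisms on comeager sets.

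\begin{thm}\label{thm: dichotomy}
Let $S,T\subset\N$. Either
\begin{itemize}
\item $S\setminus T$ is finite, and $R_S\leq_B R_T$, or
\item $S\setminus T$ is infinite, and for every $f\colon R_S\to_B R_T$ and every comeager $C\subset X$ there is a continuous reduction $\alpha\colon2^\N\to C$ of $E_0$ to $R_S$ so that the image of $f\circ\alpha$ lies in a single $R_T$-class.
\end{itemize}
\end{thm}

The first step is a relative form of Shani's generic dichotomy for $E_0^\N$, which we deduce from his theorem. With $S$ understood, put $\pi_k(x)=(x\restriction k,\,z_S(x))$.

\begin{thm}\label{thm: factoring}
Fix $S\subset\N$ and an analytic equivalence relation $E$. Either
\begin{itemize}
\item $E_0^\N\leq_B E$, or
\item for every $f\colon R_S\to_B E$ there are $k\in\N$ and a Borel map $h$ so that $f(x)\mathrel{E}h(\pi_k(x))$ for comeager many $x\in X$.
\end{itemize}
\end{thm}

For a homomorphism $f\colon R_S\to_B R_T$, this shows that the root labels of $f(x)$ are essentially a function of the root labels of $x$. If the $m$-th of them depended in a nontrivial way on the $n$-th root label of $x$, then a certain cycle of $\Omega_n$ would embed in $\Omega_m$. The graphs are chosen to make this impossible for $n\neq m$. The map $\alpha$ is then built by a fusion along the coordinates in $S\setminus T$.

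\subsection{The cone below $E_1\times E_0^\N$}
The order of Theorem~\ref{thm: main} was first embedded into the Borel equivalence relations by Louveau and Veli\v{c}kovi\'c~\cite{LV94}. Adams and Kechris~\cite{AK00} embedded the inclusion order on Borel sets, using countable equivalence relations and superrigidity. Their order also appears below $E_1\times E_0^\N$, and the upper interval in Kanovei's list is not empty either.

\begin{cor}\label{cor: cone}
\leavevmode
\begin{enumerate}
\item The relations $E_1\oplus R_S$ lie between $E_1\oplus E_0^\N$ and $E_1\times E_0^\N$, and $E_1\oplus R_S\leq_B E_1\oplus R_T$ if and only if $S\setminus T$ is finite.
\item There are Borel equivalence relations $R^B$ between $E_0^\N$ and $E_1\times E_0^\N$, for nonempty Borel $B\subset2^\N$, so that $R^B\leq_B R^{B'}$ if and only if $B\subset B'$.
\end{enumerate}
\end{cor}
\begin{proof}
We use that an $R_S$-invariant Borel function is constant on an invariant comeager set (Lemma~\ref{lemma: reductions}). A homomorphism defined on an invariant Borel set can be extended by a constant.

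(1) The upper bound holds because one extra $E_0$-coordinate can tell the two summands apart. Given Theorem~\ref{thm: main}, it remains to rule out a reduction of $R_S$ to $E_1\oplus R_T$ when $S\setminus T$ is infinite. Such a reduction sends an invariant comeager set into one summand. By Theorem~\ref{thm: dichotomy} that summand is not $R_T$. It is not $E_1$ either, by Corollary~\ref{cor: one coordinate} below, since the classes of each $F_n$ are countable.

(2) We use the gluing device of \cite{AK00}. Let $S_t$ be the set of codes of the initial segments of $t\in2^\N$. These sets are infinite and pairwise almost disjoint. Define $R^B$ on $B\times X$ by
\begin{equation*}
(t,x)\mathrel{R^B}(t',y)\iff t=t'\text{ and }x\mathrel{R_{S_t}}y.
\end{equation*}
To reduce $R^B$ to $E_1\times E_0^\N$, record $t$ in every term of the sequence $z_{S_t}(x)$, and reduce each $F_n$ to $E_0$. Clearly $E_0^\N\leq_B R^B$, and $B\subset B'$ gives $R^B\leq_B R^{B'}$. Conversely, if $R^B\leq_B R^{B'}$ and $t\in B$, then there is $t'\in B'$ so that the restriction of $R_{S_t}$ to an invariant comeager set is reducible to $R_{S_{t'}}$. By Theorem~\ref{thm: dichotomy}, $S_t\setminus S_{t'}$ is finite, so $t=t'$.
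\end{proof}

\begin{remark}
For infinite $S$, the relation $R_S$ is not reducible to any countable product of countable Borel equivalence relations (Section~\ref{subsec: products}). So no such product can replace $=^+$ in Kanovei's theorem. Relations below $=^+$ with this property were known from the work of Clemens and Coskey~\cite{CC22}, Shani~\cite{Sha24b}, and Allison and Panagiotopoulos~\cite{AP21}. In particular, \cite{AP21} exploits the lack of small open normal subgroups in wreath products, and our groups have the same feature. What is new here is that the examples lie below $E_1\times E_0^\N$, and the way in which they are told apart. Actions of permutation groups on real labelings are studied in \cite{KMPZ22}.
\end{remark}

\section{Homomorphisms between the factors}\label{sec: factors}
Let $p_0<p_1<\cdots$ be the primes. In this section we define $\Omega_n$, $\Gamma_n$, $X_n$ and $F_n$, and prove the following.

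\begin{thm}\label{thm: factors}
Let $n\neq m$ and $f\colon F_n\to_B F_m$. Suppose that $\psi\colon2^\N\to2^\N$ is Borel and that
\begin{equation*}
f(v)(o_m)=\psi(v(o_n))
\end{equation*}
for comeager many $v\in X_n$. Then $\psi$ takes only countably many values on some comeager set.
\end{thm}

For Baire category, including the Kuratowski--Ulam theorem, see \cite[Section~8]{Kec95}. All sets to which we apply that theorem are analytic, and so have the Baire property.

\subsection{Trees of polygons}
We identify a graph with its set of vertices. A \textbf{cycle} has length at least $3$ and no repeated vertices.

\begin{lemma}\label{lemma: graphs}
For each $n$ there are a countably infinite graph $\Omega_n$ and a countable group $\Gamma_n$, acting transitively on it, with the following properties.
\begin{enumerate}
\item If $A\subset\Omega_n$ is empty, a single vertex, or a pair of adjacent vertices, then the pointwise stabilizer of $A$ has only infinite orbits on $\Omega_n\setminus A$.
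\item Only the identity fixes two distinct non-adjacent vertices.
\item $\Omega_n$ has a cycle of length $p_n+2$, and the length of every cycle is congruent to $2$ modulo $p_n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $p=p_n$ and $\ell=p+2$. Let $\mathbb F$ be the free group on $t_i$, $i\in\Z/\ell\Z$. Let $\mathcal T$ be its Cayley tree, in which the edge $\{g,gt_i\}$ has color $i$. A \textbf{sheet of type $i$} is a connected component of the subgraph formed by the edges of colors $i$ and $i+1$. Its vertex set is a coset $g\langle t_i,t_{i+1}\rangle$. Every vertex of $\mathcal T$ lies in one sheet of each type, and every edge lies in exactly two sheets. Let $\Omega_n$ be the set of all sheets, two distinct sheets being adjacent when they share an edge of $\mathcal T$.

Let $\Gamma_n=\mathbb F\rtimes\Z/\ell\Z$, where the cyclic group shifts the indices of the generators. It acts on $\mathcal T$, and transitively on the infinite set $\Omega_n$. An element outside $\mathbb F$ changes the type of every sheet. Hence the stabilizer of the sheet $g\langle t_i,t_{i+1}\rangle$ is $g\langle t_i,t_{i+1}\rangle g^{-1}$, a free group of rank two.

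A nontrivial element of $\mathbb F$ translates $\mathcal T$ along an axis, and this axis is contained in every nonempty subtree which the element preserves. So if it fixes two sheets, they are adjacent, and it cannot fix three sheets. This gives (2). Two adjacent sheets have the form $g\langle t_{i-1},t_i\rangle$ and $g\langle t_i,t_{i+1}\rangle$. Their common stabilizer is the infinite cyclic group $g\langle t_i\rangle g^{-1}$, which acts freely on the remaining sheets. Since a cyclic or trivial subgroup has infinite index in a free group of rank two, (1) follows.

For (3), note that the sheets through a vertex $g\in\mathbb F$ form a cycle $P_g$ of length $\ell$, and that every edge of $\Omega_n$ belongs to some $P_g$. List $\mathbb F$ as $g_0=1,g_1,\dots$ by non-decreasing word length, and let $Q_j$ be the union of $P_{g_0},\dots,P_{g_j}$. For $j>0$, let $e$ be the first edge on the path from $g_j$ to $1$. The two sheets containing $e$ are already joined by an edge of $Q_{j-1}$. Each of the other $p$ sheets through $g_j$ omits $e$, so $g_j$ is its unique shortest vertex, and it does not occur in $Q_{j-1}$. Thus $Q_j$ is obtained from $Q_{j-1}$ by adding a path, with $p$ new interior vertices, between the endpoints of an old edge.

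A cycle of $Q_j$ which is not in $Q_{j-1}$ contains this whole path. Either it is $P_{g_j}$, or replacing the path by the old edge gives a cycle of $Q_{j-1}$ which is shorter by $p$. Now (3) follows by induction on $j$.
\end{proof}

\subsection{Labelings}
Fix a root $o_n\in\Omega_n$, and let $\Lambda_n\leq\Gamma_n$ be its stabilizer. The group $\Gamma_n$ acts on $Y_n=(2^\N)^{\Omega_n}$ by $(\gamma v)(a)=v(\gamma^{-1}a)$. An action is \textbf{topologically transitive} if any nonempty open set can be translated to meet any other.

\begin{lemma}\label{lemma: mixing}
Let $A$ be as in Lemma~\ref{lemma: graphs}(1), with pointwise stabilizer $H$.
\begin{enumerate}
\item $H$ acts topologically transitively on $(2^\N)^{\Omega_n\setminus A}$.
\item For any $b\in\Omega_n\setminus A$ and any nonempty open $V\subset Y_n$ there is $\gamma\in H$ so that $\gamma b\neq b$ and $V\cap\gamma^{-1}V\neq\emptyset$.
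\end{enumerate}
\end{lemma}
\begin{proof}
Neumann's separation lemma~\cite{Neu76} says that a group with only infinite orbits moves any finite set off itself. So for each finite $K\subset\Omega_n\setminus A$ there is $\gamma\in H$ with $K\cap\gamma^{-1}K=\emptyset$, and then $v\restriction K$ and $(\gamma v)\restriction K$ can be prescribed independently. For (1), let $K$ contain the coordinates restricted by two given basic open sets. For (2), shrink $V$ to a product of open sets, and let $K$ contain $b$ and the coordinates outside $A$ which $V$ restricts. The conditions imposed on $A$ are the same for $v$ and for $\gamma v$.
\end{proof}

\begin{fact}[Sullivan--Weiss--Wright~{\cite[Section~1]{SWW86}}]\label{fact: SWW}
Suppose that a countable group acts by homeomorphisms, topologically transitively, on a perfect Polish space. Then there is a homeomorphism from an invariant dense $G_\delta$ set onto an $E_0$-invariant dense $G_\delta$ subset of $2^\N$ which carries the orbits to the $E_0$-classes.
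\end{fact}

Apply this to the action of $\Gamma_n$ on $Y_n$. Let $X_n$ be the set of injective labelings in the resulting $G_\delta$ set, and let $F_n$ be the orbit equivalence relation on $X_n$. Then $X_n$ is an invariant dense $G_\delta$ set, and there is a Borel reduction $\theta_n$ of $F_n$ to $E_0$. By injectivity, for $v\in X_n$, $a\in\Omega_n$ and $\gamma\in\Gamma_n$,
\begin{equation}\label{eq: injective}
(\gamma v)(a)=v(a)\iff\gamma a=a.
\end{equation}

\subsection{Transferring a cycle}
We prove Theorem~\ref{thm: factors}. Assume that its conclusion fails. Only countably many fibers of $\psi$ are non-meager, so their union is not comeager. Hence there is a nonempty open $U\subset2^\N$ in which every fiber of $\psi$ is meager. By Kuratowski--Ulam, $\psi(r)\neq\psi(r')$ for comeager many $(r,r')\in U\times U$. We may therefore fix an invariant comeager Borel set $C\subset X_n$ so that, for all $v\in C$,
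\begin{enumerate}
\item[(i)] $f(v)(o_m)=\psi(v(o_n))$, and
\item[(ii)] if $a\neq b$ and $v(a),v(b)\in U$, then $\psi(v(a))\neq\psi(v(b))$.
\end{enumerate}

Given $v\in C$ and $a\in\Omega_n$, choose $\gamma$ with $\gamma a=o_n$. By (i), $\psi(v(a))=f(\gamma v)(o_m)$. The labelings $f(\gamma v)$ and $f(v)$ are injective and have the same range. So there is a unique vertex $\phi_v(a)\in\Omega_m$ with
\begin{equation*}
f(v)(\phi_v(a))=\psi(v(a)).
\end{equation*}
It depends on $v$ in a Borel way.

\begin{claim}\label{claim: adjacency}
If $a$ and $a'$ are adjacent, then $\phi_v(a)$ and $\phi_v(a')$ are equal or adjacent for comeager many $v$.
\end{claim}
\begin{proof}
Otherwise there are distinct non-adjacent $c,c'\in\Omega_m$ and a nonempty basic open set in which comeager many $v$ satisfy $\phi_v(a)=c$ and $\phi_v(a')=c'$. Choose a coordinate $b\notin\{a,a'\}$ which this set does not restrict. We may shrink it to a nonempty open $V$, and find $d\in\Omega_m$, so that $v(b)\in U$ for all $v\in V$ and
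\begin{equation}\label{eq: three values}
\phi_v(a)=c,\qquad\phi_v(a')=c',\qquad\phi_v(b)=d
\end{equation}
for comeager many $v\in V$. By Lemma~\ref{lemma: mixing} there is $\gamma$ which fixes $a$ and $a'$, moves $b$, and satisfies $V\cap\gamma^{-1}V\neq\emptyset$. Choose $v\in C$ so that both $v$ and $v'=\gamma v$ lie in $V$ and satisfy \eqref{eq: three values}.

Since $v'(a)=v(a)$, the labelings $f(v')$ and $f(v)$ agree at $c$. Likewise they agree at $c'$. Write $f(v')=\delta f(v)$ with $\delta\in\Gamma_m$. By \eqref{eq: injective}, $\delta$ fixes $c$ and $c'$, so $\delta=1$ by Lemma~\ref{lemma: graphs}(2). Evaluating at $d$ gives $\psi(v'(b))=\psi(v(b))$. But $v'(b)=v(\gamma^{-1}b)$ and $v(b)$ both lie in $U$, and $\gamma^{-1}b\neq b$. This contradicts (ii).
\end{proof}

Fix a cycle $P$ of length $p_n+2$ in $\Omega_n$. The labelings which map $P$ into $U$ form a nonempty open set. Choose $v\in C$ in this set which satisfies Claim~\ref{claim: adjacency} for every edge of $P$. By (ii), $\phi_v$ is injective on $P$, so it maps $P$ to a cycle of length $p_n+2$ in $\Omega_m$. By Lemma~\ref{lemma: graphs}(3), $p_m$ divides $p_n$. This contradicts $n\neq m$, and proves Theorem~\ref{thm: factors}.\qed

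\section{A generic dichotomy for homomorphisms for $R_S$}
We first record the easy half of Theorem~\ref{thm: dichotomy}, and then turn to arbitrary homomorphisms.

\subsection{Symmetries of $R_S$}
Consider the restricted product
\begin{equation*}
G_S=\Big\{\gamma\in\prod_n\Gamma_n:\,\gamma(n)\in\Lambda_n\text{ for all but finitely many }n\in S\Big\}.
\end{equation*}
The subgroup $\prod_{n\in S}\Lambda_n\times\prod_{n\notin S}\Gamma_n$ has countable index. Declaring it open, with the product of the discrete topologies, makes $G_S$ a non-archimedean Polish group. It acts continuously on $Y$ and preserves $X$. By \eqref{eq: injective}, its orbit equivalence relation on $X$ is $R_S$.

We extend every homomorphism from $R_S$ to all of $Y$, by a constant outside $X$. The extension still sends each $G_S$-orbit into one class. Since $X$ is a dense $G_\delta$ subset of $Y$, this does not affect statements about category.

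\begin{lemma}\label{lemma: reductions}
Let $S,T\subset\N$.
\begin{enumerate}
\item Every $R_S$-invariant Borel map into a Polish space is constant on an invariant comeager set.
\item $E_0^\N\leq_B R_S\leq_B E_1\times E_0^\N$.
\item If $S\setminus T$ is finite, then $R_S\leq_B R_T$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{lemma: mixing}, the subgroup $\bigoplus_n\Gamma_n$ of $G_S$ acts topologically transitively on $Y$. This gives (1). The map $x\mapsto\big(z_S(x),(\theta_n(x(n)))_n\big)$ reduces $R_S$ to $E_1\times E_0^\N$.

For each $n$, Kuratowski--Ulam gives a real $r$ so that $X_n$ is comeager in the fiber $\set{v\in Y_n}{v(o_n)=r}$. On the part of $X_n$ in this fiber, $F_n$ is the orbit equivalence relation of $\Lambda_n$. Its classes are meager and the action is topologically transitive, so it is not smooth. By the $E_0$-dichotomy~\cite{HKL90} there is a Borel reduction $\beta_n$ of $E_0$ to $F_n$ all of whose values have root label $r$. The product of the maps $\beta_n$ reduces $E_0^\N$ to $R_S$.

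For (3), we have $R_S=R_{S\cap T}$, so we may assume that $S\subset T$. Apply $\beta_n\circ\theta_n$ in the coordinates $n\in T\setminus S$, and the identity in all others.
\end{proof}

\subsection{Factoring through a projection}
\begin{fact}[Shani~{\cite[Theorem~1.1]{Sha24a}}]\label{fact: Shani}
If $E$ is analytic, $E_0^\N\not\leq_B E$, and $f\colon E_0^\N\to_B E$, then there are $k\in\N$ and a Borel map $h$, defined on a comeager subset of $(2^\N)^k$, so that $f(x)\mathrel{E}h(x\restriction k)$ for comeager many $x$.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{thm: factoring}]
Assume that $E_0^\N\not\leq_B E$, and let $f\colon R_S\to_B E$. For $n\in S$ put $W_n=(2^\N)^{\Omega_n\setminus\{o_n\}}$ and $H_n=\Lambda_n$. For $n\notin S$ put $W_n=Y_n$ and $H_n=\Gamma_n$. Separating the root labels along $S$, identify $Y$ with $Z\times\prod_nW_n$, where $Z=(2^\N)^S$. Write $W_{<k}$ and $W_{\geq k}$ for the partial products. Then $\pi_k$ is identified with the projection to $Z\times W_{<k}$.

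Fix $z\in Z$. The map $f(z,\cdot)$ sends each orbit of $\prod_nH_n$ into one $E$-class. Apply Fact~\ref{fact: SWW} to each of the actions of $H_n$ on $W_n$, as Lemma~\ref{lemma: mixing} allows. This identifies an invariant dense $G_\delta$ subset of $\prod_nW_n$, coordinate by coordinate, with an $E_0^\N$-invariant dense $G_\delta$ subset of $(2^\N)^\N$. Extended by a constant, $f(z,\cdot)$ becomes a Borel homomorphism from $E_0^\N$ to $E$. By Fact~\ref{fact: Shani} there is $k$ so that the section at $z$ of the analytic set
\begin{equation*}
A_k=\set{(z,w,v,v')\in Z\times W_{<k}\times W_{\geq k}\times W_{\geq k}}{f(z,w,v)\mathrel{E}f(z,w,v')}
\end{equation*}
is comeager.

As $z$ was arbitrary, some $A_k$ is non-meager, by Kuratowski--Ulam. By the same theorem we may fix $v'$ so that the section of $A_k$ at $v'$ is non-meager. Put $h_0(z,w)=f(z,w,v')$. Then $f(x)\mathrel{E}h_0(\pi_k(x))$ for comeager many $x$ in a nonempty basic open set. Since $\pi_k$ factors through all the later projections, we may increase $k$ and assume that this set is $\set{x}{x\restriction k\in U}$, for an open $U\subset\prod_{n<k}Y_n$.

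Enumerate the countable group $\prod_{n<k}\Gamma_n$ as $\gamma_0,\gamma_1,\dots$. The sets $\gamma_i^{-1}U$ have dense union. When $x\restriction k$ is in this union, take the least $i$ with $\gamma_i(x\restriction k)\in U$, and put
\begin{equation*}
h(\pi_k(x))=h_0(\pi_k(\gamma_ix)).
\end{equation*}
The right side depends only on $\pi_k(x)$. Let $h$ be constant elsewhere. For comeager many $x$ we get $h(\pi_k(x))\mathrel{E}f(\gamma_ix)\mathrel{E}f(x)$.
\end{proof}

For $n\in\N$ we write points of $Y$ as pairs $(w,v)$, where $w\in Y_{\neq n}=\prod_{i\neq n}Y_i$ and $v\in Y_n$. Recall that $E_0^\N$ is reducible neither to $E_1$ nor to any countable Borel equivalence relation (see \cite[Chapter~8]{Gao09}). Theorem~\ref{thm: factoring} and the next corollary therefore apply to these targets.

\begin{cor}\label{cor: one coordinate}
Suppose that $E$ is analytic, $E_0^\N\not\leq_B E$, and $f\colon R_S\to_B E$. For all large enough $n\in S$, and for comeager many $w\in Y_{\neq n}$, the map $f(w,\cdot)$ sends a comeager subset of $Y_n$ into one $E$-class.
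\end{cor}
\begin{proof}
Take $k$ and $h$ from Theorem~\ref{thm: factoring}, and let $n\in S$ with $n\geq k$. Then $\pi_k(w,v)$ depends on $v$ only through $v(o_n)$, so we may write $h(\pi_k(w,v))=\psi_w(v(o_n))$. For comeager many $w$, the relation $f(w,v)\mathrel{E}\psi_w(v(o_n))$ holds for comeager many $v$. Fix such a $w$, and fix $\gamma\in\Gamma_n\setminus\Lambda_n$. Since $f(w,\gamma v)\mathrel{E}f(w,v)$, we have
\begin{equation*}
\psi_w(v(\gamma^{-1}o_n))\mathrel{E}\psi_w(v(o_n))
\end{equation*}
for comeager many $v$. The vertices $\gamma^{-1}o_n$ and $o_n$ are distinct, so $\psi_w(r')\mathrel{E}\psi_w(r)$ for comeager many pairs $(r,r')$. By Kuratowski--Ulam, $\psi_w$ sends a comeager set into one $E$-class, and then so does $f(w,\cdot)$.
\end{proof}

\subsection{Flat maps}
\begin{defn}
A Borel map $u$ from $Y$ to a Polish space is \textbf{flat at $n$} if, for comeager many $w\in Y_{\neq n}$, the map $u(w,\cdot)$ takes only countably many values on some comeager subset of $Y_n$.
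\end{defn}

A finite tuple of maps which are flat at $n$ is flat at $n$. If $u$ is flat at $n$, then so is $x\mapsto u(\gamma x)$, for any $\gamma\in\prod_{i\neq n}\Gamma_i$. The point of the definition is that one can move the $n$-th root without changing the value of a flat map.

\begin{lemma}\label{lemma: flat}
Let $u$ be flat at $n$, and let $O\subset Y$ be nonempty and open. There is $\gamma\in\Gamma_n\setminus\Lambda_n$ so that $\set{x\in O}{u(\gamma x)=u(x)}$ is non-meager.
\end{lemma}
\begin{proof}
We may assume that $O=W\times V$, with $W\subset Y_{\neq n}$ and $V\subset Y_n$ open. If the lemma fails, then Kuratowski--Ulam gives $w\in W$, as in the definition of flatness, so that
\begin{equation*}
\set{v\in V}{u(w,\gamma v)=u(w,v)}
\end{equation*}
is meager for every $\gamma\in\Gamma_n\setminus\Lambda_n$. By flatness, $u(w,\cdot)$ is constant on a comeager subset of some nonempty open $V'\subset V$. Lemma~\ref{lemma: mixing}(2), with $A=\emptyset$ and $b=o_n$, gives $\gamma\notin\Lambda_n$ so that $V'\cap\gamma^{-1}V'\neq\emptyset$. The displayed set is comeager in this open set, a contradiction.
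\end{proof}

\subsection{A construction}
As in \cite{Sha24a}, we build a map by finite extensions, handling finitely many requirements at each stage. Here the aim is to keep given functions from varying along the image.

\begin{lemma}\label{lemma: construction}
Let $D\subset S$ be infinite. Let $u_0,u_1,\dots$ be Borel maps from $Y$ to Polish spaces, each flat at all but finitely many $n\in D$. Let $C\subset X$ be comeager, and let $O\subset Y$ be nonempty and clopen. There is a continuous reduction $\alpha\colon2^\N\to C\cap O$ of $E_0$ to $R_S$ so that, for each $i$, the value $u_i(\alpha(t))$ depends only on $t\restriction i$.
\end{lemma}
\begin{proof}
Fix a dense $G_\delta$ set $C_0\subset C$, invariant under the countable group $\bigoplus_n\Gamma_n$, so that each $u_i\restriction C_0$ is continuous. Write $C_0=\bigcap_jU_j$, with each $U_j$ dense and open in $Y$.

We choose nonempty clopen sets $O=O_0\supseteq O_1\supseteq\cdots$, numbers $n_0<n_1<\cdots$ in $D$, and elements $\gamma_j\in\Gamma_{n_j}\setminus\Lambda_{n_j}$. For a finite or infinite binary sequence $s$, let $\gamma^s\in\prod_n\Gamma_n$ have the entry $\gamma_j$ at $n_j$ when $s(j)=1$, and the identity in all other coordinates. The requirements are:
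\begin{enumerate}
\item[(a)] membership in $O_j$ depends only on the coordinates below $n_j$;
\item[(b)] $\gamma^sO_{j+1}\subset U_j$ for all $s\in2^{j+1}$;
\item[(c)] $u_i(\gamma^s\gamma_jx)=u_i(\gamma^sx)$ for all $i\leq j$, $s\in2^j$, and $x\in O_{j+1}\cap C_0$.
\end{enumerate}

Suppose that $O_j$ and all the earlier data are chosen. A clopen subset of the compact space $Y$ depends on finitely many coordinates. So we may choose $n_j\in D$, above the earlier ones, so that (a) holds and $u_0,\dots,u_j$ are flat at $n_j$. The map
\begin{equation*}
u(x)=\big(u_i(\gamma^sx):\,i\leq j,\ s\in2^j\big)
\end{equation*}
is flat at $n_j$. By Lemma~\ref{lemma: flat} there are $\gamma_j\in\Gamma_{n_j}\setminus\Lambda_{n_j}$ and a nonempty open $O'\subset O_j$ so that $u(\gamma_jx)=u(x)$ for comeager many $x\in O'$. Both sides are continuous on $C_0$, so they agree on all of $O'\cap C_0$. Finally, shrink $O'$ to a nonempty clopen set $O_{j+1}$ satisfying (b).

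By compactness there is $x\in\bigcap_jO_j$. Define
\begin{equation*}
\alpha(t)=\gamma^tx.
\end{equation*}
This map is continuous, and its image is contained in $O$ by (a). The points $\alpha(t)$ and $\gamma^{t\restriction(j+1)}x$ agree below $n_{j+1}$. By (a) and (b) it follows that $\alpha(t)\in\gamma^{t\restriction(j+1)}O_{j+1}\subset U_j$ for every $j$. Hence the image of $\alpha$, which includes $x$, is contained in $C_0$.

Any two points $\alpha(t)$ and $\alpha(t')$ are $F_n$-related in every coordinate $n$. By \eqref{eq: injective}, their root labels differ exactly at those $n_j$ for which $t(j)\neq t'(j)$. As each $n_j$ is in $S$, the map $\alpha$ reduces $E_0$ to $R_S$.

By (c), the value $u_i(\gamma^{t\restriction j}x)$ is the same for all $j\geq i$. The points $\gamma^{t\restriction j}x$ converge to $\alpha(t)$ within $C_0$. Therefore $u_i(\alpha(t))=u_i(\gamma^{t\restriction i}x)$.
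\end{proof}

\subsection{Concluding the proof}\label{subsec: concluding}
The first alternative of Theorem~\ref{thm: dichotomy} is Lemma~\ref{lemma: reductions}(3). So assume that $D=S\setminus T$ is infinite, and fix $f\colon R_S\to_B R_T$ and a comeager $C\subset X$. Put
\begin{equation*}
f_m(x)=f(x)(m)\qquad\text{and}\qquad\zeta(x)=z_T(f(x)).
\end{equation*}
Then $f_m\colon R_S\to_B F_m$ and $\zeta\colon R_S\to_B E_1$. The classes of $F_m$ are countable, so by Corollary~\ref{cor: one coordinate} each $f_m$ is flat at all large enough $n\in D$.

By Theorem~\ref{thm: factoring} there are $k$ and $h$ so that $\zeta(x)\mathrel{E_1}h(\pi_k(x))$ for comeager many $x$. By the Baire category theorem there are $m_0$ and a nonempty clopen $O\subset Y$ so that, for comeager many $x\in O$,
\begin{equation}\label{eq: exact}
\zeta(x)(m)=h(\pi_k(x))(m)\quad\text{for all }m\geq m_0.
\end{equation}
Let $u_0(x)=(\zeta(x)(m):\,m\geq m_0)$ for $x\in O$, and let $u_0$ be constant outside $O$.

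\begin{claim}
The map $u_0$ is flat at all large enough $n\in D$.
\end{claim}
\begin{proof}
Take $n\in D$ so large that $n\geq k$, that $O$ depends only on the coordinates below $n$, and that Corollary~\ref{cor: one coordinate} applies to $\zeta$ at $n$. For each $w\in Y_{\neq n}$, the set $\{w\}\times Y_n$ is contained in $O$ or disjoint from it. In the second case $u_0(w,\cdot)$ is constant. Comeager many $w$ of the first kind have the following properties:
\begin{itemize}
\item $w\in\prod_{i\neq n}X_i$;
\item \eqref{eq: exact} holds at $(w,v)$ for comeager many $v$;
\item $\zeta(w,\cdot)$ sends a comeager set into one $E_1$-class.
\end{itemize}
Fix such a $w$, and let $m\geq m_0$. If $m\notin T$, then $\zeta(w,v)(m)$ is constant in $v$. If $m\in T$, then $m\neq n$, and $f_m(w,\cdot)$ restricts on $X_n$ to a Borel homomorphism from $F_n$ to $F_m$. For comeager many $v$,
\begin{equation*}
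f_m(w,v)(o_m)=\zeta(w,v)(m)=h(\pi_k(w,v))(m),
\end{equation*}
and the right side is a Borel function of $v(o_n)$. By Theorem~\ref{thm: factors}, $\zeta(w,v)(m)$ takes only countably many values on a comeager set of $v$.

Thus, on a single comeager set of $v$, each term of the sequence $u_0(w,v)$ ranges over a countable set, and all these sequences are eventually equal to a fixed one. There are only countably many such sequences.
\end{proof}

Put $u_{m+1}=f_m$, and let $\alpha\colon2^\N\to C\cap O$ be given by Lemma~\ref{lemma: construction}. Fix $t,t'\in2^\N$. Since $u_0\circ\alpha$ is constant,
\begin{equation*}
z_T(f(\alpha(t)))\mathrel{E_1}z_T(f(\alpha(t'))).
\end{equation*}
Given $m$, let $s$ and $s'$ be obtained by extending $t\restriction(m+1)$ and $t'\restriction(m+1)$ with zeros. Then $s\mathrel{E_0}s'$, so $\alpha(s)\mathrel{R_S}\alpha(s')$, and
\begin{equation*}
f_m(\alpha(t))=f_m(\alpha(s))\mathrel{F_m}f_m(\alpha(s'))=f_m(\alpha(t')).
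\end{equation*}
Therefore $f(\alpha(t))\mathrel{R_T}f(\alpha(t'))$. This proves Theorem~\ref{thm: dichotomy}.\qed

\begin{proof}[Proof of Theorem~\ref{thm: main}]
In the second alternative of Theorem~\ref{thm: dichotomy}, $f$ is not a reduction. So $R_S\leq_B R_T$ exactly when $S\setminus T$ is finite. Lemma~\ref{lemma: reductions} gives $E_0^\N\leq_B R_S\leq_B E_1\times E_0^\N$. The last inequality is strict, since $R_S$ is induced by $G_S$, and $E_1$ is not Borel reducible to the orbit equivalence relation of any Borel action of a Polish group~\cite{KL97}.
\end{proof}

\subsection{Products of countable equivalence relations}\label{subsec: products}
Let $S$ be infinite, and let $f=(f_m)_m$ be a Borel homomorphism from $R_S$ to a product of countable Borel equivalence relations. By Corollary~\ref{cor: one coordinate}, each $f_m$ is flat at all large enough $n\in S$. Apply Lemma~\ref{lemma: construction} with $D=S$, with $u_0$ constant, and with $u_{m+1}=f_m$. The last step of Section~\ref{subsec: concluding} shows that $f\circ\alpha$ maps into one class, so $f$ is not a reduction.

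\begin{remark}
In general no more than $E_0$ is collapsed. The identity map is a homomorphism from $R_S$ to $R_\emptyset\sim_B E_0^\N$. Within one $R_\emptyset$-class each root label ranges over a countable set, so the restriction of $R_S$ to that class is reducible to eventual equality on $\N^\N$, and hence to $E_0$. In the terminology of Clemens~\cite{Cle22}, $R_S$ is not prime to $E_0^\N$, although $E_0^\N<_B R_S$ for infinite $S$. By contrast, $E_0^\N$ itself is prime~\cite{Sha24a}.
\end{remark}

\end{document}
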